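\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathcal K}
\newcommand{\ov}{\overline}

\begin{document}
\title{Schur parameters and the maximal growth in Steklov's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give closed formulas for the Schur parameters of a measure in the Steklov
class whose $n$-th orthonormal polynomial has the maximal order $\sqrt n$. We
find the exact order of growth allowed by a monotone majorant for the
parameters. We also obtain the asymptotics of the Schur parameters of the
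extremal measures.
\end{abstract}

\section{Introduction}

Let $\sigma$ be a probability measure with infinite support on the unit circle
$\T=\partial\D$, and let $\phi_n(z)=\phi_n(z,\sigma)$ be its orthonormal
polynomials, with positive leading coefficients. Write
$p^*(z)=z^n\ov{p(1/\bar z)}$ for $\deg p\le n$. The Schur parameters
$\gamma_n\in\D$ of $\sigma$ are defined by the recurrence
\begin{equation}\label{rec}
\phi_{n+1}=(1-|\gamma_n|^2)^{-1/2}(z\phi_n-\ov\gamma_n\phi_n^*),\qquad \phi_0=1 .
\end{equation}
We recall some standard facts from \cite{sim}. Let $m$ be the normalized
Lebesgue measure on $\T$. Every sequence in $\D$ corresponds to exactly one
$\sigma$. The sequence $\gamma_0,\dots,\gamma_{n-1},0,0,\dots$ corresponds to
$|\phi_n|^{-2}m$, and these measures converge weakly to $\sigma$. The Schur
function $f$ of $\sigma$ is given by
$\int\frac{y+z}{y-z}\,d\sigma(y)=\frac{1+zf}{1-zf}$, and the Schur algorithm
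applied to $f$ produces $\{\gamma_j\}$. We have
\begin{equation}\label{sum}
\phi_n^*(0)^{-2}=\prod_{j<n}(1-|\gamma_j|^2),\qquad
\sum_{j\ge0}\ln(1-|\gamma_j|^2)=\int\ln\frac{d\sigma}{dm}\,dm=\int\ln(1-|f|^2)\,dm,
\end{equation}
\begin{equation}\label{cd}
\K_n(z,y):=\sum_{j<n}\phi_j(z)\ov{\phi_j(y)}
=\frac{\phi_n^*(z)\ov{\phi_n^*(y)}-\phi_n(z)\ov{\phi_n(y)}}{1-z\bar y}.
\end{equation}

Steklov \cite{stek} conjectured that orthonormal polynomials stay bounded when
the weight is bounded away from zero. On the circle, this leads to the objects
\[
S_\delta=\{\sigma:\ \sigma(\T)=1,\ \sigma\ge\delta m\},\qquad
M_{n,\delta}=\sup_{\sigma\in S_\delta}\|\phi_n\|_{L^\infty(\T)},\qquad 0<\delta<1 .
\]
Comparison with $m$ gives
\begin{equation}\label{triv}
\K_n(z,z)\le n/\delta,\qquad z\in\T,\quad \sigma\in S_\delta,
\end{equation}
so $M_{n,\delta}^2\le(n+1)/\delta$. Rakhmanov \cite{r1,r2} disproved the
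conjecture and came within a logarithmic factor of this bound. Aptekarev,
Denisov and Tulyakov \cite{adt} proved that $M_{n,\delta}\sim_\delta\sqrt n$ and
that the supremum is attained. They also showed that a single measure can
realize any prescribed rate $o(\sqrt n)$ along a subsequence. Examples with
continuous or bounded weights are given in \cite{amb,den}.

These constructions determine the Schur parameters only implicitly. The problem
of describing them, raised in \cite{adt}, was taken up by Denisov and Rush
\cite{dr}. By reflecting and concatenating the parameters of a Fisher--Hartwig
weight, they obtained parameters, explicit up to error terms, for which the
Steklov condition holds with some constant and $\|\phi_{2n+1}\|_\infty$ grows at
least like $\ln n$. In the other direction, Bessonov \cite{bes} found a necessary
condition of Muckenhoupt type for real sequences $\{\gamma_j\}$ and
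$\{-\gamma_j\}$ to define Steklov measures simultaneously.

Our first result replaces $\ln n$ by the largest possible order. It holds for
every $\delta$, and the parameters have no error terms.

\begin{theorem}\label{t1}
For every $\delta\in(0,1)$ there are $\epsilon>0$ and integers $1\le J\le K$ with
the following property. For all large $n$, put
$L=\lfloor K^{1/4}n^{3/4}\rfloor$ and
\begin{equation}\label{main}
\gamma_j=\begin{cases}
\epsilon/j,& 1\le j<J,\\[2pt]
\dfrac1{3j},& K\le j<L,\\[8pt]
-\dfrac1{n-j},& L\le j<n-L,\\[8pt]
-\dfrac2{3(K+n-1-j)},& n-L\le j<n,\\[8pt]
\dfrac2{3(K+j-n)},& n\le j<n+L,\\[6pt]
0,&\text{otherwise}.
\end{cases}
\end{equation}
Then the measure $\sigma$ with these Schur parameters belongs to $S_\delta$, and
$\phi_n(1,\sigma)\sim_\delta\sqrt n$. If $\delta$ is below an absolute constant,
one can take $J=K=1$.
\end{theorem}

The second result concerns a single measure. It gives the exact relation between
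the decay of the parameters and the growth of the polynomials.

\begin{theorem}\label{t2}
Let $\delta\in(0,1)$ and let $\{\eta_j\}$ be a nonincreasing sequence tending to
zero.
\begin{itemize}
\item[(a)] If $\sigma\in S_\delta$ and $|\gamma_j|\le\eta_j$ for all $j$, then
$\|\phi_n\|_\infty^2\le9\delta^{-1}(1+n\eta_n)$.
\item[(b)] If $\sup_j j\eta_j=\infty$, then there is an absolutely continuous
$\sigma\in S_\delta$ with real parameters $|\gamma_j|\le\eta_j$, and a sequence
$\{n_k\}$, such that
\[
\phi_{n_k}(1,\sigma)^2\ge c(\delta)\,n_k\eta_{n_k}\to\infty .
\]
\end{itemize}
In particular, Steklov's conjecture holds for the measures in $S_\delta$ with
$|\gamma_j|\le\eta_j$ if and only if $\eta_j=O(1/j)$.
\end{theorem}

{\bf Remark.} Part (a) is elementary, and the point is its sharpness. For
$\eta_j=(j+1)^{-p}$, $0<p<1$, the maximal growth is $n^{(1-p)/2}$. Taking
$\eta_j\to0$ slowly, we recover the single-measure theorem of \cite{adt}, now
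with explicit parameters.\smallskip

The last result describes the measures that are extremal for $M_{n,\delta}$. For
$\lambda>0$ define $W\ge1$ on $\T\setminus\{1\}$ by
\begin{equation}\label{W}
W^2(2W-1)=\max\{1,\lambda^2|1-z|^{-2}\},
\end{equation}
and fix $\lambda$ by the condition $\int W\,dm=1/\delta$. Put
\begin{equation}\label{F}
w=\delta W,\qquad \xi=\arcsin(1-1/W),\qquad
F(\zeta)=\exp\left(\frac i{2\pi}\int_{-\pi}^{\pi}
\frac{e^{it}+\zeta}{e^{it}-\zeta}\,\sgn(t)\,\xi(e^{2it})\,dt\right).
\end{equation}
In $\D$ we have $\Re F>0$, $F(0)=1$ and $F(-\zeta)=1/F(\zeta)$. Hence
\[
F(\zeta)=\frac{1+\zeta g(\zeta^2)}{1-\zeta g(\zeta^2)}
\]
for a Schur function $g$. Let $\{\alpha_j\}$ be the Schur parameters of the
probability measure $w\,dm$, and let $\{\beta_j\}$ be those of $g$. Both
sequences are real and depend only on $\delta$.

\begin{theorem}\label{t3}
Let $\delta\in(0,1)$ and let $\sigma_n\in S_\delta$ satisfy
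$|\phi_n(1,\sigma_n)|/M_{n,\delta}\to1$. Let $\gamma_j^{(n)}$ be the Schur
parameters of $\sigma_n$ and put
$\omega_n=\phi_n^*(1,\sigma_n)/\phi_n(1,\sigma_n)\in\T$. Then, as $n\to\infty$,
\begin{equation}\label{l2}
\sum_{j=0}^{n-1}\bigl|\gamma^{(n)}_j-\alpha_j+\omega_n\beta_{n-1-j}\bigr|^2\to0,
\qquad \gamma^{(n)}_{n+k}-\omega_n\beta_k\to0\quad\text{for each }k\ge0 .
\end{equation}
Moreover, for every $\delta$,
\begin{equation}\label{third}
\lim_{j\to\infty}j\alpha_j=\frac13,\qquad \lim_{j\to\infty}j\beta_j=\frac23 .
\end{equation}
\end{theorem}

{\bf Remark.} After a rotation, the theorem applies to any sequence of
maximizers. If the parameters are real, then $\omega_n=1$. Reflection with a
change of sign, which we borrow from \cite{dr} in \eqref{main}, is therefore
forced by extremality, and the constants $1/3$ and $2/3$ in \eqref{main} are
those of the extremal measures. We do not describe $\gamma_j^{(n)}$ for
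$j-n\to\infty$.\smallskip

We write $f_1\lesssim f_2$ if $f_1\le Cf_2$, and $f_1\sim f_2$ if also
$f_2\lesssim f_1$. A subscript shows the dependence of $C$ on a parameter. In
Section 2 the constants are absolute, and later they may depend on $\delta$. The
norm in $L^p(m)$ is $\|\cdot\|_p$. The norm and inner product in $L^2(\sigma)$
carry the subscript $\sigma$.

Section 2 proves Theorems \ref{t1} and \ref{t2} directly from the recurrence.
Section 3 proves Theorem \ref{t3}, with two lemmas deferred to the Appendix.

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

In the lemmas of this section the parameters are real, so it suffices to consider
$z=e^{2it}$ with $0\le t\le\pi/2$. Define $X_j=(x_j,y_j)\in\mathbb R^2$ by
$x_j+iy_j=e^{-ijt}\phi_j(z)$. Then \eqref{rec} becomes
\begin{equation}\label{X}
X_{j+1}=M_jX_j,\qquad
M_j=\begin{pmatrix}d_j&0\\0&d_j^{-1}\end{pmatrix}
\begin{pmatrix}\cos t&-\sin t\\ \sin t&\cos t\end{pmatrix},\qquad
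d_j=\sqrt{\frac{1-\gamma_j}{1+\gamma_j}},
\end{equation}
with $X_0=(1,0)$. We put
\[
h_j=\phi_j(1)^2=\prod_{i<j}d_i^2,\qquad H_j=\sum_{i<j}h_i,\qquad
\Sigma_\ell=\sum_{j<\ell}H_j/h_j .
\]
The first lemma is a quantitative form of the standard argument for coefficients
of bounded variation.

\begin{lemma}\label{high}
There is $c_0>0$ such that, if $t>0$ and
\[
V:=\max_{p\le j<q}|\gamma_j|+\sum_{p\le j<q-1}|\gamma_{j+1}-\gamma_j|\le c_0t,
\]
then $e^{-CV/t}|X_p|\le|X_q|\le e^{CV/t}|X_p|$.
\end{lemma}

\begin{proof}
Since $\det M_j=1$, the quadratic form
\[
\mathcal E_j(X)=\frac{\det(X,M_jX)}{\sin t}
=d_j^{-1}x^2+d_jy^2+(d_j^{-1}-d_j)\,xy\cot t
\]
is invariant under $M_j$. For small $c_0$ we have
$\mathcal E_j(X)=|X|^2(1+O(V/t))\sim|X|^2$. Hence
\[
\mathcal E_{j+1}(X_{j+1})=\mathcal E_j(X_j)\bigl(1+O(|\gamma_{j+1}-\gamma_j|/t)\bigr),
\]
and it remains to multiply these relations.
\end{proof}

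The next lemma treats intervals of length $O(1/t)$.

\begin{lemma}\label{low}
{\rm (a)} For $j\le\ell$ we have $|x_j|\le e^{t^2\Sigma_\ell}\sqrt{h_j}$ and
$|y_j|\le e^{t^2\Sigma_\ell}\,tH_j/\sqrt{h_j}$.

{\rm (b)} Let $1\le\ell\le n$ and $t\ell\le N$. If $h_j$ is nondecreasing on
$[n-\ell,n]$ and nonincreasing on $[n,n+\ell]$, then
\[
|X_{n+\ell}|\lesssim_N\frac{\widehat h}{\sqrt{h_{n-\ell}h_{n+\ell}}}\,|X_{n-\ell}|,
\qquad \widehat h=\frac1\ell\sum_{|j-n|\le\ell}h_j .
\]
\end{lemma}

\begin{proof}
Put $u_j=|x_j|/\sqrt{h_j}$ and $v_j=|y_j|\sqrt{h_j}$. By \eqref{X},
\begin{equation}\label{uv}
u_{j+1}\le u_j+tv_j/h_j,\qquad v_{j+1}\le v_j+th_ju_j .
\end{equation}
If $U_j=\max_{i\le j}u_i$, then $v_j\le tH_jU_j$ and
$U_{j+1}\le(1+t^2H_j/h_j)U_j$. This proves (a).

For (b), write $h_\pm=h_{n\pm\ell}$ and note that $h_\pm\le\widehat h$. Put
$R=|X_{n-\ell}|/\sqrt{h_-}$. On $[n-\ell,n]$, the quantity $u_j+v_j/h_j$ starts
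below $2R$ and grows by at most the factor $1+t$ at each step. Thus
$u_j\lesssim_NR$ there, and \eqref{uv} gives $v_n\lesssim_N\widehat hR$.

On $[n,n+\ell]$ put $G_j=h_++t\sum_{i=j}^{n+\ell-1}h_i$. Then
$G_{j+1}\le(1+N)h_j$, and \eqref{uv} gives
\[
G_{j+1}u_{j+1}+v_{j+1}\le\bigl(1+(1+N)t\bigr)(G_ju_j+v_j).
\]
At $j=n$ the quantity $G_ju_j+v_j$ is $\lesssim_N\widehat hR$. At $j=n+\ell$ it
is at least $\sqrt{h_+}\,|X_{n+\ell}|$.
\end{proof}

The first line of \eqref{main} makes the polynomial small at $z=1$ while keeping
its uniform norm close to $1$.

\begin{lemma}\label{first}
Let $\epsilon>0$ be small and $1\le J_0\le J$. Suppose $\gamma_j=0$ for $j<J_0$
and $\gamma_j=\epsilon/j$ for $J_0\le j<J$. Then
$\|\phi_J\|^2_\infty\le1+C\epsilon$ and $h_J\sim(J_0/J)^{2\epsilon}$.
\end{lemma}

\begin{proof}
For $J_0\le j\le J$ we have $h_j\sim(J_0/j)^{2\epsilon}$, so $H_j\lesssim jh_j$
for all $j\le J$. Let $\ell=\min\{\lceil1/t\rceil,J\}$. By Lemma \ref{low}(a),
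$|x_j|\lesssim1$ and $|y_j|\lesssim tj$ for $j\le\ell$. Since $d_j\le1$,
\[
|X_{j+1}|^2-|X_j|^2\le(d_j^{-2}-1)(x_j\sin t+y_j\cos t)^2\lesssim\epsilon t^2j,
\qquad j<\ell .
\]
Hence $|X_\ell|^2\le1+C\epsilon$. If $\ell<J$, apply Lemma \ref{high} on
$[\ell,J)$, where $V\lesssim\epsilon/\ell\le\epsilon t$.
\end{proof}

For integers $1\le K\le L\le n/4$, the {\it block} $(K,L,n)$ is the sequence
$\{\gamma_j\}_{K\le j<n+L}$ given by lines two to five of \eqref{main}. Its
entries are at most $\min\{1/K,2/3\}$ in absolute value. Put $h=h_K$ and
$\vartheta=L/(K^{1/4}n^{3/4})$. Since $\ln d_j^2=-2\gamma_j+O(\gamma_j^2)$,
\begin{equation}\label{prof}
\begin{aligned}
h_j&\sim h\,(K/\min\{j,L\})^{2/3},&&K\le j\le n/2,\\
h_{n-k}&\sim h\,(K/L)^{2/3}(n/k)^2,&&L\le k\le n/2,\\
h_{n+k}=h_{n-k}&\sim h_{n-L}\,(L/(K+k))^{4/3},&&0\le k\le L .
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{ends}
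h_{n+L}=h_{n-L}\sim\vartheta^{-8/3}h,\qquad h_n\sim\vartheta^{-4/3}h\,n/K .
\end{equation}
Fix an absolute constant $C_1\ge4$ such that $h_{n+L}\le h$ for
$\vartheta\ge C_1/2$ and $h_{n+L}\ge h$ for $\vartheta\le2/C_1$. We call a block
{\it admissible} if $1/C_1\le\vartheta\le C_1$. When $n/K$ is large, admissible
blocks of both kinds exist.

An admissible block multiplies $h_j$ by about $n/K$ at $j=n$. The main lemma says
that this growth has been undone, on the whole circle, when the block ends.

\begin{lemma}\label{block}
There is an absolute constant $C_2$ with the following property. Let
$\gamma_0,\dots,\gamma_{J-1}$ be real, $h=h_J$ and $\epsilon>0$. Let $K\ge J$ be
large enough in terms of these data. If $\gamma_j=0$ for $J\le j<K$ and an
admissible block $(K,L,n)$ follows, then
\[
\|\phi_{n+L}\|_\infty^2\le\max\{(1+\epsilon)\|\phi_J\|_\infty^2,\ C_2h\}.
\]
If $J=1$ and $\gamma_0=0$, then $\|\phi_{n+L}\|_\infty\lesssim1$ for every
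$K\ge1$.
\end{lemma}

\begin{proof}
We may set $\gamma_j=0$ for $j\ge n+L$. Zero parameters do not change $|X_j|$ or
$h_j$. The block consists of four monotone pieces, so $V\lesssim1/\ell$ on every
subinterval where $|\gamma_j|\le1/\ell$. Let $N$ be a large absolute constant.
Choose $t_0>0$ such that $|X_J|^2\le2h$ for $t\le t_0$.

{\it Case 1: $t\ge N/K$.} Lemma \ref{high} gives
$|X_{n+L}|\le e^{C/(Kt)}|X_J|$. For $t\le t_0$ this implies
$|X_{n+L}|^2\lesssim h$. For $t>t_0$ and large $K$ it implies
$|X_{n+L}|^2\le(1+\epsilon)|X_J|^2$.

{\it Case 2: $t<N/K$.} Let $\ell=\min\{\lceil N/t\rceil,\lfloor n/2\rfloor\}$, so
that $\ell\ge K$ and $t\ell\lesssim1$. For large $K$ we have $H_K\le2Kh$ and
$\Sigma_K\le K^2$. By \eqref{prof}, $H_j\lesssim jh_j$ for $K\le j\le n/2$. Thus
$\Sigma_\ell\lesssim\ell^2$, and Lemma \ref{low}(a) gives
$|X_\ell|^2\lesssim h_\ell$.

On $[\ell,n-\ell)$ and on $[n+\ell,n+L)$ we have $|\gamma_j|\le1/\ell$. If
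$\ell=\lceil N/t\rceil$, Lemma \ref{high} shows that $|X_j|$ changes by a bounded
factor over these intervals. If $\ell=\lfloor n/2\rfloor$, they contain at most
one index, and the same is true.

On $[n-\ell,n+\ell]$ we apply Lemma \ref{low}(b). By \eqref{prof} and
\eqref{ends}, $\ell\widehat h\lesssim Kh_n+\ell h\lesssim nh$. Altogether,
\begin{equation}\label{bal}
|X_{n+L}|^2\lesssim\frac{h_\ell}{h_{n-\ell}h_{n+\ell}}\cdot\frac{n^2h^2}{\ell^2}.
\end{equation}
If $\ell\le L$, then $h_\ell\sim h(K/\ell)^{2/3}$ and
$h_{n\pm\ell}\sim h(L/\ell)^{4/3}$. The powers of $\ell$ cancel, and the right
side of \eqref{bal} is $\sim hK^{2/3}n^2L^{-8/3}\sim h$. If $\ell>L$, then
$h_\ell/h_{n-\ell}\sim\ell^2/n^2$ and $h_{n+\ell}\sim h$, with the same result.

Finally, if $J=1$ and $\gamma_0=0$, then $|X_J|=h=1$, $H_K=K$ and
$\Sigma_K\le K^2$. So both cases give $|X_{n+L}|\lesssim1$ for every $K$.
\end{proof}

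\begin{proof}[Proof of Theorem \ref{t1}]
Choose $\epsilon$ such that $(1+\epsilon)(1+C\epsilon)\le1/\delta$, with $C$ from
Lemma \ref{first}. Take $J_0=1$ and $J$ so large that $C_2h_J\le1$. Then take $K$
as in Lemma \ref{block}. For large $n$ the block in \eqref{main} is admissible,
so $\|\phi_{n+L}\|_\infty^2\le1/\delta$. Therefore
$\sigma=|\phi_{n+L}|^{-2}m\in S_\delta$. By \eqref{ends},
$\phi_n(1)^2\sim h_Jn/K$. The statement about $J=K=1$ follows from the last claim
of Lemma \ref{block}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(a) By \eqref{triv} we may assume $0<\eta_n<1/2$. (If $\eta_n=0$, then
$\sigma=|\phi_n|^{-2}m$ and the claim is clear.) By \eqref{rec},
$|\phi_{j+1}|^2\ge\frac{1-|\gamma_j|}{1+|\gamma_j|}|\phi_j|^2$ on $\T$. Hence
$|\phi_j|^2\ge|\phi_n|^2/9$ for $n\le j\le n+k$, where
$k=\lfloor1/\eta_n\rfloor$. Now \eqref{triv} gives
$(k+1)|\phi_n|^2\le9(n+k+1)/\delta$, which implies (a).

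(b) Choose $\epsilon$ with
$(1+C\epsilon)\prod_{k\ge1}(1+2^{-k}\epsilon)\le1/\delta$, and let
$\Lambda=\Lambda(\delta)$ be a large integer. Since $\eta_j$ is monotone and
$j\eta_j$ is unbounded, there is $J_0$ with $1/J_0\le\eta_J$, where
$J=\Lambda J_0$. Start with the parameters of Lemma \ref{first}. They satisfy
$|\gamma_j|\le\eta_j$, and $h_*:=h_J\sim\Lambda^{-2\epsilon}$.

The sequence $2^i\eta_{2^i}$ is unbounded. Taking $2n=2^i$ at its record values,
we get infinitely many $n$ with $\eta_{2n}\ge\eta_n/2$, along which
$n\eta_{2n}\to\infty$. We choose $n_1<n_2<\dots$ among them inductively and
append admissible blocks $(K_k,L_k,n_k)$, separated by zeros, with
\[
K_k=\lceil1/\eta_{2n_k}\rceil .
\]
Each $n_k$ is taken so large that $n_k/K_k$ is large, $K_k\ge2^k$, and Lemma
\ref{block} applies with $2^{-k}\epsilon$ in place of $\epsilon$. On the $k$-th
block, $|\gamma_j|\le1/K_k\le\eta_{2n_k}\le\eta_j$.

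If $h_{K_k}\ge h_*$, we choose $L_k$ with $\vartheta\ge C_1/2$. Otherwise we
choose it with $\vartheta\le2/C_1$. By \eqref{ends}, $h_{K_k}\sim h_*$ uniformly
in $k$. So $C_2h_{K_k}\le1$ for all $k$ if $\Lambda$ is large enough. By Lemma
\ref{block} and induction, $\|\phi_{n_k+L_k}\|_\infty^2\le1/\delta$. The measures
$|\phi_{n_k+L_k}|^{-2}m$ converge weakly to $\sigma$, so $\sigma\in S_\delta$.
Again by \eqref{ends},
\[
\phi_{n_k}(1)^2\sim h_*n_k/K_k\gtrsim\Lambda^{-2\epsilon}n_k\eta_{n_k}.
\]

Since $K_k\ge2^k$, the sequence $\{\gamma_j\}$ has bounded variation and tends to
zero. By Lemma \ref{high}, $|\phi_j|$ is bounded below, uniformly in $j$, on
compact subsets of $\T\setminus\{1\}$. Hence $\sigma$ is absolutely continuous
there. Finally, $\sigma(\{1\})=(\sum_jh_j)^{-1}=0$.
\end{proof}

\section{Proof of Theorem \ref{t3}}

We will bound $|\phi_n(1)|^2/n$ in terms of the limits of the Schur parameters
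near $j=0$ and $j=n$, and then examine the case of equality. First we record the
properties of the functions in \eqref{F}.

Let $\mathcal R$ be the algebra of functions on $\T$ that are H\"older of order
$1/3$ and absolutely continuous with derivative in $L^{4/3}$. By the theorems of
Privalov and M.~Riesz \cite{zyg}, it is invariant under harmonic conjugation. It
contains $\varrho=|1-z|^{1/3}$. By \eqref{W}, the function
$\chi=\varrho^2W\ge\varrho^2$ solves
$\chi^2(2\chi-\varrho^2)=\max\{\varrho^6,\lambda^2\}$, so it is a positive
Lipschitz function of $\varrho$. Since $\cos\xi=\sqrt{2W-1}/W$, we see that
$\xi\in\mathcal R$, $\xi(1)=\pi/2$, and
\begin{equation}\label{reg}
|1-z|^{2/3}w\quad\text{and}\quad|1-z|^{-1/3}\cos\xi
\quad\text{are positive functions in }\mathcal R .
\end{equation}

Suppose $H$ is analytic in $\D$, $\Re H>0$ and $H(0)=1$. Represent
$\ln\bigl(\frac{1-\zeta}{1+\zeta}H\bigr)$ by the Schwarz integral of its
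imaginary part. Monotone convergence gives
\begin{equation}\label{atom}
\lim_{r\to1}\ln\Bigl|\frac{1-r}{1+r}H(r)\Bigr|
=-\frac1{2\pi}\int_{-\pi}^\pi\Bigl(\frac\pi2-\sgn(t)\arg H(e^{it})\Bigr)
\Bigl|\cot\frac t2\Bigr|\,dt .
\end{equation}
Pairing $t$ with $t-\pi$, we also have, for $\psi\ge0$,
\begin{equation}\label{pair}
\frac1{2\pi}\int_{-\pi}^\pi\psi(e^{2it})\Bigl|\cot\frac t2\Bigr|\,dt
=\int\frac{2\psi}{|1-z|}\,dm .
\end{equation}
The function $\Omega=\frac{1-\zeta}{1+\zeta}F$ has boundary argument
$-\sgn(t)(\pi/2-\xi(e^{2it}))$, which belongs to $\mathcal R$. So $\Omega$ is
continuous and zero-free in $\ov\D$, $\Omega\in\mathcal R$, and
\begin{equation}\label{mu}
\Omega(1)=\mu:=\exp\left(-\int\frac{\pi-2\xi}{|1-z|}\,dm\right).
\end{equation}
With $z=\zeta^2$, we have
\[
\zeta g(z)=\frac{(1+\zeta)\Omega-(1-\zeta)}{(1+\zeta)\Omega+(1-\zeta)},\qquad
q(z):=\sqrt{\frac{1-z}{1-zg^2}}=\frac{(1+\zeta)\Omega+(1-\zeta)}{2\sqrt\Omega}.
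\]
The expression $(1+\zeta)\Omega+(1-\zeta)=(1-\zeta)(F+1)$ has no zeros in
$\ov\D$. Hence $g$ and $q$ are continuous in $\ov\D$ and belong to $\mathcal R$,
$q$ is zero-free, $g(1)=1$ and $q(1)=\sqrt\mu$. For $z=e^{i\theta}$,
$0<\theta<2\pi$, put $\zeta=e^{i\theta/2}$ and $v=\zeta g(z)$. The identity
$\arg F(\zeta)=\xi(z)$ gives
\begin{equation}\label{trig}
i\sin\xi=\frac{v-\bar v}{|1-v^2|},\qquad
1-|g|^2=|1-v^2|\cos\xi=|1-z|\,|q|^{-2}\cos\xi .
\end{equation}
Let $A$ be the outer function with $A(0)>0$ and $|A|^{-2}=w(1-|g|^2)$ on $\T$.

The next two lemmas are proved in the Appendix.

\begin{lemma}\label{asym}
Let $a\in\{-1/3,2/3\}$, and let $\chi\in\mathcal R$ be positive with
$\chi(\bar z)=\chi(z)$. If $|1-z|^{2a}\chi\,dm$ is a probability measure, then
its Schur parameters satisfy $j\gamma_j\to-a$.
\end{lemma}

\begin{lemma}\label{exist}
We have $\liminf_{n\to\infty}\delta M_{n,\delta}^2/n\ge\mu$.
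\end{lemma}

Let $f_n$ be the Schur function with parameters $\gamma_n,\gamma_{n+1},\dots$,
and let $b_n=\phi_n/\phi_n^*$. The latter is a Blaschke product with Schur
parameters $-\ov\gamma_{n-1},\dots,-\ov\gamma_0,1$. Khrushchev's theorem
(\cite{khr}, see also \cite[Section 9.2]{sim}) states that the measure
$|\phi_n|^2\sigma$ has Schur function $b_nf_n$. It allows us to express the
Steklov condition through the parameters on the two sides of $j=n$.

\begin{lemma}\label{key}
If $\sigma\in S_\delta$, $n\ge1$ and $z\in\D$, then
\[
\delta\bigl(|\phi_n^*(z)|^2-|\phi_n(z)|^2\bigr)\le(1+|z|^n)(1-|s_n(z)|),\qquad
s_n=\frac{\ov{zf_n}-b_n}{1-\ov{zf_nb_n}} .
\]
\end{lemma}

\begin{proof}
Let $P_z$ be the Poisson kernel and $\nu=|\phi_n|^2\sigma$. Fix $z$ and write
$b=b_n(z)$, $\varphi=zf_n(z)$, $u=b\varphi$. Then
\begin{equation}\label{poi}
\int P_z\,d\nu=\frac1{1-u}+\frac{\bar u}{1-\bar u},\qquad
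\int P_zb_n\,d\nu=\frac b{1-u}+\frac{\bar\varphi}{1-\bar u}.
\end{equation}
The first formula is Khrushchev's theorem. For the second, replace $f_n$ by
$rf_n$ with $r<1$. The density of $\nu$ is then the boundary value of the first
expression. Since $|b_n|=1$ on $\T$, its product with $b_n$ is the boundary value
of the second, which is harmonic in $z$. Now let $r\to1$.

Put $p_1=\phi_n^*-\bar b\phi_n$ and $p_2=p_1^*=\phi_n-b\phi_n^*$. Expanding and
using \eqref{poi}, we get
\[
\int P_z|p_1|^2d\sigma=\int P_z|p_2|^2d\sigma=1-|b|^2,\qquad
\int P_zp_2\bar p_1\,d\sigma=(1-|b|^2)s_n(z).
\]
So there is $\omega\in\T$ such that $p=p_1+\omega p_2$ satisfies
$\int P_z|p|^2d\sigma=2(1-|b|^2)(1-|s_n(z)|)$. Also
$|p^*(z)|=|p(z)|=(1-|b|^2)|\phi_n^*(z)|$.

In $L^2(P_zm)$, the Gram matrix of the functions $1$ and $y^n$ has norm
$1+|z|^n$. The inner products of $p$ with these functions are $p(z)$ and
$\ov{p^*(z)}$. Hence
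\[
2(1-|b|^2)^2|\phi_n^*(z)|^2\le(1+|z|^n)\int P_z|p|^2dm
\le\frac{1+|z|^n}\delta\int P_z|p|^2d\sigma .
\]
Dividing by $2(1-|b|^2)$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By \eqref{reg}, Lemma \ref{asym} applies to $w$ with $a=-1/3$. The measure with
parameters $\{-\beta_j\}$ has Schur function $-g$. Since $1+zg\neq0$ in $\ov\D$,
this measure is $(1-|g|^2)|1+zg|^{-2}m$. By \eqref{reg} and \eqref{trig}, Lemma
\ref{asym} applies to it with $a=2/3$. This proves \eqref{third}.

It is enough to prove \eqref{l2} along a subsequence of any given subsequence.
Below, $\phi_n$, $b_n$ and $f_n$ refer to $\sigma_n$. We have
$\|\phi_n^*\|_2^2\le1/\delta$ and $\|1/\phi_n^*\|_2=1$. So we may assume that
$\sigma_n\to\sigma_\infty\in S_\delta$ weakly, $\omega_n\to\omega$, and
\[
\phi_n^*\to\widetilde A,\qquad b_n\to g_-,\qquad f_n\to g_+
\]
locally uniformly in $\D$. Both $\widetilde A$ and $1/\widetilde A$ are in $H^2$,
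so $\widetilde A$ is outer. Put $u=zg_+g_-$ and
$s=(\ov{zg_+}-g_-)/(1-\bar u)$.

{\it Step 1: the mass constraint.} Let $w_\infty=d\sigma_\infty/dm$, and let
$\Pi$ be outer with $|\Pi|^{-2}=w_\infty$. Szeg\H o's theorem gives
$(1-|z|^2)\sum_j|\phi_j(z,\sigma_\infty)|^2=|\Pi(z)|^2$ in $\D$. By \eqref{cd},
Fatou's lemma and Lemma \ref{key},
\[
|\Pi|^2\le|\widetilde A|^2(1-|g_-|^2)\le(1-|s|)/\delta\quad\text{in }\D .
\]
Put $\Psi(x)=1/(1-\sin x)$ and $\widetilde\xi=\arcsin|s|$. Passing to boundary
values, we get
\begin{equation}\label{mass}
w_\infty\ge\frac1{|\widetilde A|^2(1-|g_-|^2)}\ge\delta\Psi(\widetilde\xi)
\quad\text{a.e. on }\T .
\end{equation}
In particular, $\int\Psi(\widetilde\xi)\,dm\le1/\delta=\int\Psi(\xi)\,dm$.

{\it Step 2: a point mass.} The measures $|\phi_n|^2\sigma_n$ converge weakly to
the measure $\nu$ with Schur function $g_+g_-$. For $p=((1+z)/2)^k$ we have
$\delta|\phi_n(1)|^2\le(n+k+1)\|p\phi_n\|_{\sigma_n}^2$. Let $n\to\infty$ and
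then $k\to\infty$. By Lemma \ref{exist},
\[
\mu_0:=\nu(\{1\})\ge\limsup\delta|\phi_n(1)|^2/n\ge\mu .
\]
Thus $(1-r)/(1-u(r))\to\mu_0$ as $r\to1$. The inequality
$|\K_n(r,1)|^2\le\K_n(r,r)\K_n(1,1)$, together with \eqref{cd} and \eqref{triv},
gives
\[
|1-\omega_nb_n(r)|^2\le\frac n{\delta|\phi_n(1)|^2}\cdot\frac{1-r}{1+r}.
\]
Hence $\omega g_-(r)\to1$, and then $\bar\omega g_+(r)\to1$. Define
\[
G_\pm(\zeta)=\frac{1-\zeta\omega^{\mp1}g_\pm(\zeta^2)}{1+\zeta\omega^{\mp1}g_\pm(\zeta^2)},
\qquad
H=\frac2{G_++G_-}
=\frac{(1+\zeta\bar\omega g_+(\zeta^2))(1+\zeta\omega g_-(\zeta^2))}{1-u(\zeta^2)} .
\]
These functions have positive real part and equal $1$ at the origin. Moreover,
$\frac{1-r}{1+r}H(r)\to\mu_0$. For a.e. $\zeta\in\T$, with $z=\zeta^2$,
\begin{equation}\label{amgm}
\cos^2\arg H=\frac{(\Re G_++\Re G_-)^2}{|G_++G_-|^2}
\ge\frac{4\Re G_+\Re G_-}{|G_++G_-|^2}
=\frac{(1-|g_+|^2)(1-|g_-|^2)}{|1-u|^2}=1-|s|^2 .
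\end{equation}
So $|\arg H(\zeta)|\le\widetilde\xi(\zeta^2)$, and \eqref{atom}, \eqref{pair} give
\begin{equation}\label{chain}
-\int\frac{\pi-2\xi}{|1-z|}\,dm=\ln\mu\le\ln\mu_0
\le-\int\frac{\pi-2\widetilde\xi}{|1-z|}\,dm .
\end{equation}

{\it Step 3: equality.} The function $\Psi$ is strictly convex on $[0,\pi/2)$. By
\eqref{W}, $\Psi'(\xi)=W\sqrt{2W-1}=\max\{1,\lambda/|1-z|\}$, and $\xi=0$ where
$\lambda\le|1-z|$. Therefore
\[
\Psi(\widetilde\xi)-\Psi(\xi)\ge\lambda\,\frac{\widetilde\xi-\xi}{|1-z|},
\]
with equality only where $\widetilde\xi=\xi$. The integral of the left side is at
most zero by Step 1. The integral of the right side is at least zero by
\eqref{chain}. Hence $\widetilde\xi=\xi$ a.e., and \eqref{chain} is a chain of
equalities. By \eqref{atom}, $\arg H(e^{it})=\sgn(t)\xi(e^{2it})$ a.e., so $H=F$.
Equality then holds in \eqref{amgm}, so $\Re G_+=\Re G_-$ a.e.

The function $G_++G_-=2/F$ is continuous in $\ov\D\setminus\{-1\}$. Thus the
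singular parts of the Herglotz measures of $G_\pm$ are concentrated at $-1$.
These are probability measures with the same density, so they coincide. We
conclude that $G_\pm=1/F$, that is,
\[
g_+=\omega g,\qquad g_-=\bar\omega g .
\]
Since $\delta\Psi(\widetilde\xi)=w$ has integral $1$, \eqref{mass} now gives
$\sigma_\infty=w\,m$ and $\widetilde A=A$.

{\it Step 4: the parameters.} Schur parameters depend continuously on the Schur
function. So, for each fixed $k$,
\[
\gamma^{(n)}_k\to\alpha_k,\qquad\gamma^{(n)}_{n-1-k}\to-\omega\beta_k,\qquad
\gamma^{(n)}_{n+k}\to\omega\beta_k .
\]
By \eqref{sum},
\[
\prod_{j<n}(1-|\gamma_j^{(n)}|^2)=\phi_n^*(0)^{-2}\to A(0)^{-2}
=\prod_{j\ge0}(1-\alpha_j^2)(1-\beta_j^2).
\]
It follows that
\[
\limsup_{n}\sum_{k\le j<n-k}|\gamma_j^{(n)}|^2
\le-\sum_{j\ge k}\ln\bigl((1-\alpha_j^2)(1-\beta_j^2)\bigr).
\]
The right side tends to zero as $k\to\infty$, which proves \eqref{l2}.
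\end{proof}

\section{Appendix: proofs of Lemma \ref{asym} and Lemma \ref{exist}}

\subsection{Proof of Lemma \ref{asym}}

Let $\sigma'=|1-z|^{2a}\chi$ and $T_n=\Im(\phi_n\ov{\phi_n^*})$. The polynomials
have real coefficients, so $T_n$ vanishes at $z=1$ and $T_n\sigma'$ is absolutely
continuous. We integrate its derivative in $\theta$. Recall that
$\langle p,\phi_n^*\rangle_\sigma=p(0)/\phi_n^*(0)$ for $\deg p\le n$. Thus
\[
\int\frac{dT_n}{d\theta}\,d\sigma
=\Re\bigl(\langle z\phi_n',\phi_n^*\rangle_\sigma-\langle\phi_n,z(\phi_n^*)'\rangle_\sigma\bigr)
=n\gamma_{n-1},
\]
\[
\int T_n\cot\frac\theta2\,d\sigma
=\Re\Bigl\langle\frac{1+z}{1-z}(\phi_n^*-\phi_n),\phi_n^*\Bigr\rangle_\sigma
=1+\gamma_{n-1}.
\]
Therefore
\begin{equation}\label{ident}
(n+a)\gamma_{n-1}=-a-\int\frac1\chi\frac{d\chi}{d\theta}\,T_n\sigma'\,dm .
\end{equation}
By Szeg\H o's theorem, $\phi_n^*\to\Pi$ in $L^2(\sigma)$, where $\Pi$ is outer and
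$|\Pi|^{-2}=\sigma'$. Hence $\|T_n\sigma'-\Im(z^n\ov\Pi/\Pi)\|_1\to0$. If
$T_n\sigma'$ is uniformly bounded, the integral in \eqref{ident} tends to zero by
the Riemann--Lebesgue lemma, and we are done.

It remains to prove this bound. Put $I_n(z)=(|1-z|+1/n)^{-a}$. We claim that
\begin{equation}\label{point}
|\phi_n|\lesssim I_n\quad\text{on }\T .
\end{equation}
Estimates of this type are known from the work of Badkov (see, e.g., \cite{bad}).
We give a short proof by Korous's method \cite[Section 7.1]{sz}.

Let $\sigma_0$ be the measure with constant $\chi$, and mark its polynomials and
kernels by the superscript $0$. By \eqref{ident}, its parameters are
$-a/(j+1+a)$, so $h_j\sim(j+1)^{2a}$. Apply Lemma \ref{low}(a) up to
$\ell=\min\{n,\lceil N/t\rceil\}$, with $N$ large, and Lemma \ref{high}
afterwards. This gives \eqref{point} for $\phi_n^0$. Using \eqref{cd} for
$|z-y|>1/n$ and the Cauchy--Schwarz inequality otherwise, we get
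\[
|\K^0_n(z,y)|\lesssim\frac{I_n(z)I_n(y)}{|z-y|+1/n}.
\]
Expand $\phi_n$ in the polynomials $\phi_j^0$ and use its orthogonality in
$L^2(\sigma)$. This gives
\[
\phi_n(z)=O(1)\phi^0_n(z)
+\int\K_n^0(z,y)\Bigl(1-\frac{\chi(y)}{\chi(z)}\Bigr)\phi_n(y)\,d\sigma_0(y).
\]
The density of $I_n^2\sigma_0$ is $O(1)$ for $|1-y|\ge1/n$, and the remaining arc
has mass $O(1/n)$. Let $R_n=\max_\T|\phi_n|/I_n$. Split the integral at
$|z-y|=\epsilon$, using the H\"older condition on the near part and the
Cauchy--Schwarz inequality on the far part. We obtain
$R_n\lesssim\epsilon^{-1}+(\epsilon^{1/3}+n^{-1/3})R_n$. Taking $\epsilon$ small
proves \eqref{point}.

Now \eqref{point} bounds $T_n\sigma'$, except when $a=-1/3$ and $|1-z|<1/n$. In
that case put $k_n=(1+z+\dots+z^{n-1})/n$. The trigonometric polynomial $T_nk_n$
has degree at most $2n$, is $O(n^{-2/3})$ on $\T$, and vanishes at $z=1$.
Bernstein's inequality gives $|T_n|\lesssim n^{1/3}|1-z|\le|1-z|^{2/3}$ for
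$|1-z|<1/n$, as required.\qed

\subsection{Proof of Lemma \ref{exist}}

Following Rakhmanov \cite{r1,r2}, we add point masses to $\delta m$. As in
\cite{adt}, the polynomial is built from a self-reciprocal one, which is large at
$z=1$ and here vanishes at the masses.

\subsubsection{Two identities}
Put $\kappa=\sqrt\mu$, $\rho=w-\delta=w\sin\xi$, and
\[
E=A/q,\qquad B=(1-z)E,\qquad S=-E/\ov E=\bar zB/\ov B,\qquad y=A+S\,\ov{gA}.
\]
The function $E$ is outer and positive on $(-1,1)$, and
$|E|^{-2}=|1-z|\,w\cos\xi$ by \eqref{trig}. By \eqref{reg}, $(1-z)^{1/3}E$ is
continuous and zero-free in $\ov\D$. Thus $|B|\sim|1-z|^{2/3}$ in $\ov\D$. Since
$q-\kappa$ and $gq-\kappa$ are $O(|1-z|^{1/3})$ on $\T$,
\[
U_1=(q-\kappa)E,\ \ U_2=(gq-\kappa)E\ \in H^\infty,\qquad
V_1=\frac{q-\kappa}B,\ \ V_2=\frac{z(gq-\kappa)}B\ \in H^2 .
\]
All these functions are continuous on $\T\setminus\{1\}$, and $y=U_1+S\ov U_2$.

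From \eqref{trig} and $1-z=-i\zeta|1-z|$ we obtain
\[
S\sin\xi=\bar\zeta\,\frac A{\ov A}\cdot\frac{\bar v-v}{1-\bar v^2}.
\]
Using $w|A|^2(1-|v|^2)=1$, we find
\begin{align*}
\delta\ov A+\rho\bar y&=w\ov A\Bigl(1+\frac{v(v-\bar v)}{1-v^2}\Bigr)
=\frac1{A(1-v^2)}=\frac qB,\\
\delta gA+S\rho\bar y&=wA\bar\zeta\Bigl(v+\frac{\bar v-v}{1-\bar v^2}\Bigr)
=\frac{\bar\zeta\bar v}{\ov A(1-\bar v^2)}=\ov{\Bigl(\frac{zgq}B\Bigr)}.
\end{align*}
Put $Y=\rho\bar y-\kappa/B$. Since $S/B=\ov{z/B}$, these identities become
\begin{equation}\label{Y}
\delta\ov A+Y=V_1,\qquad\delta gA+SY=\ov V_2 .
\end{equation}
In particular, $|Y|\lesssim|1-z|^{-1/3}$.

\subsubsection{The measure}
For large $n$ choose $r_n\in(0,1)$ with $B(r_n)=(\delta n)^{-1/2}$. Then
$1-r_n\sim n^{-3/4}$. Let $B_n$ be the Taylor polynomial of $B(r_nz)$ of degree
$N=\lfloor n^{7/8}\rfloor$. The truncation changes the function and its
derivative in $\ov\D$ by $O(e^{-cn^{1/8}})$. With Cauchy's estimate, this gives
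\[
|B_n|\sim|1-r_nz|^{2/3},\qquad|B_n'|\lesssim\frac{|B_n|}{1-r_n}\quad\text{in }\ov\D,
\qquad B_n(1)=\frac{1+o(1)}{\sqrt{\delta n}} .
\]
Consequently, the polynomial $E_n=(B_n-B_n(1))/(1-z)$ satisfies
$|E_n|\lesssim|1-z|^{-1/3}$ and $|E_n(1)|\lesssim n^{1/4}$. By dominated
convergence, $\|E_n-E\|_2\to0$.

The function $\Theta=z^{n+1}\ov B_n/B_n$ on $\T$ is a Blaschke product divisible
by $z^{n+1-N}$. It satisfies $\Theta(1)=1$ and $|\Theta'|=n+O(n^{3/4})$ on $\T$.
Its Clark measure $\tau_n$ places the mass $1/|\Theta'|$ at each point where
$\Theta=1$. It is the weak limit of $\sum_{k\in\mathbb Z}r^{|k|}\Theta^k\,m$ as
$r\to1$. Let $\tau_n'$ be $\tau_n$ with the atom at $z=1$ removed.

The atoms have spacing $2\pi(1+o(1))/n$, so integrals against $\tau_n'$ are
Riemann sums. If $\psi_n\to\psi$ locally uniformly on $\T\setminus\{1\}$, the
limit is continuous there, and $|\psi_n|\lesssim|1-z|^{-2/3}$, then
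\begin{equation}\label{riem}
\int\psi_n\,d\tau_n'\to\int\psi\,dm .
\end{equation}
Define
\[
\sigma_n=\delta m+c_n\rho\,\tau_n'\in S_\delta,
\]
where $c_n$ makes the total mass equal to $1$. By \eqref{riem}, $c_n\to1$.

In what follows, $p$ is any polynomial with $\deg p\le n$ and
$\|p\|_{\sigma_n}\le1$, and all $o(1)$ terms are uniform in $p$. We have
$\|p\|_2\lesssim1$ and $|p(1)|\lesssim\sqrt n$. The large sieve inequality gives
$\|p\|_{\tau_n}\lesssim\|p\|_2$, and so $\int|p|^2w\,d\tau_n'\lesssim1$.

We need two quadrature formulas, where $T$ is a fixed trigonometric polynomial
and $n$ is large:
\begin{equation}\label{quad}
\int\frac p{B_n}\,d\tau_n=\frac{p(0)}{B(0)},\qquad
\int pT\,d\tau_n=\int pT(1+\ov\Theta)\,dm .
\end{equation}
Both follow from the series for $\tau_n$. In the first, the terms with $k\ne0$
have mean zero, because $p\ov\Theta/B_n=\ov{zp^*/B_n}$. In the second,
$pT\Theta^k$ has only positive frequencies for $k\ge1$ and only negative
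frequencies for $k\le-2$.

Approximate $Y$ in $L^2(m)$ by $T$. By \eqref{riem},
$\|Y-T\|_{\tau_n'}\to\|Y-T\|_2$. Also $z^n\ov\Theta=\bar zB_n/\ov B_n\to S$
boundedly a.e., and the atom at $1$ contributes $O(n^{-1/2})$ to the second
integral in \eqref{quad}. Hence
\begin{equation}\label{quadY}
\int pY\,d\tau_n'=\int p\,(Y+\bar z^nSY)\,dm+o(1).
\end{equation}

\subsubsection{The polynomial}
Let $D_n=1+z+\dots+z^n$, and let $U_{1,n}$, $U_{2,n}$ be the Fej\'er means of
order $N$ of $U_1$, $U_2$. On $\T$ put
\[
Q_n=\frac{B_n(1-\Theta)}{1-z}=E_n+z^n\ov E_n+B_n(1)D_n,\qquad
P_n=\kappa Q_n+U_{1,n}+z^n\ov{U_{2,n}} .
\]
Then $P_n$ is a polynomial of degree at most $n$, and
\begin{equation}\label{P}
P_n(0)=A(0),\qquad P_n(1)=(\kappa+o(1))\sqrt{n/\delta},\qquad
\bigl\|P_n-A-z^n\ov{gA}-\kappa B_n(1)D_n\bigr\|_2\to0 .
\end{equation}
The last relation gives
\begin{equation}\label{part1}
\delta\int p\ov P_n\,dm=\delta\int p\,(\ov A+\bar z^ngA)\,dm
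+\kappa\sqrt{\delta/n}\;p(1)+o(1).
\end{equation}

On the support of $\tau_n'$ we have $Q_n=0$ and $z^n=\bar zB_n/\ov B_n$. So $P_n$
coincides there with $y_n=U_{1,n}+\bar z(B_n/\ov B_n)\ov{U_{2,n}}$. These
functions are uniformly bounded and tend to $y$ locally uniformly on
$\T\setminus\{1\}$. Therefore
\[
\Delta_n:=c_n\rho\bar y_n-Y-\kappa/B_n=\rho(c_n\bar y_n-\bar y)+\kappa(1/B-1/B_n)
\]
tends to zero in the same sense, and $|\Delta_n|\lesssim|1-z|^{-2/3}\sim w$. By
\eqref{riem}, $\int|\Delta_n|^2w^{-1}d\tau_n'\to0$. The Cauchy--Schwarz
inequality then gives $\int p\Delta_n\,d\tau_n'=o(1)$. Now use \eqref{quadY} and
the first formula in \eqref{quad}, from which we subtract the atom at $1$. Since
$B_n(1)|\Theta'(1)|=(1+o(1))\sqrt{n/\delta}$, we get
\begin{equation}\label{part2}
c_n\int p\ov P_n\rho\,d\tau_n'=\int p\,(Y+\bar z^nSY)\,dm
+\kappa\frac{p(0)}{B(0)}-\kappa\sqrt{\delta/n}\;p(1)+o(1).
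\end{equation}
When we add \eqref{part1} and \eqref{part2}, the terms with $p(1)$ cancel. By
\eqref{Y} and $V_2(0)=0$,
\[
\langle p,P_n\rangle_{\sigma_n}
=\int p\,(V_1+\bar z^n\ov V_2)\,dm+\kappa\frac{p(0)}{B(0)}+o(1)
=\frac{p(0)}{A(0)}+o(1).
\]
The functional $p\mapsto p(0)$ is represented by $\phi_n^*(0)\phi_n^*$, where
$\phi_n=\phi_n(\cdot,\sigma_n)$. Therefore
\[
\Bigl\|P_n-\frac{\phi_n^*(0)}{A(0)}\,\phi_n^*\Bigr\|_{\sigma_n}\to0 .
\]
Since $\sigma_n\ge\delta m$, this difference is $o(1)$ at $z=0$ and $o(\sqrt n)$
at $z=1$. By \eqref{P}, the first fact gives $\phi_n^*(0)\to A(0)$. The second
then gives $\delta|\phi_n(1)|^2/n\to\kappa^2=\mu$, which proves the lemma.\qed

\begin{thebibliography}{99}

\bibitem{amb} M. U. Ambroladze, \emph{On the possible rate of growth of
polynomials orthogonal with a continuous positive weight}, Math. USSR-Sb.
\textbf{72} (1992), 311--331.

\bibitem{adt} A. Aptekarev, S. Denisov, D. Tulyakov, \emph{On a problem by
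Steklov}, J. Amer. Math. Soc. \textbf{29} (2016), 1117--1165.

\bibitem{bad} V. M. Badkov, \emph{Pointwise estimates of polynomials orthogonal
on a circle with respect to a weight not belonging to the spaces $L^r$ $(r>1)$},
Trudy Inst. Mat. Mekh. UrO RAN \textbf{15} (2009), no.~1, 66--78.

\bibitem{bes} R. V. Bessonov, \emph{On recurrence coefficients of Steklov
measures}, arXiv:1702.06904.

\bibitem{den} S. Denisov, \emph{The growth of polynomials orthogonal on the unit
circle with respect to a weight $w$ that satisfies $w,w^{-1}\in L^\infty(\T)$},
Sb. Math. \textbf{209} (2018), 985--1018.

\bibitem{dr} S. Denisov, K. Rush, \emph{On Schur parameters in Steklov's
problem}, arXiv:1606.04571.

\bibitem{khr} S. Khrushchev, \emph{Schur's algorithm, orthogonal polynomials, and
convergence of Wall's continued fractions in $L^2(\T)$}, J. Approx. Theory
\textbf{108} (2001), 161--248.

\bibitem{r1} E. A. Rakhmanov, \emph{On Steklov's conjecture in the theory of
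orthogonal polynomials}, Mat. Sb. \textbf{108} (1979), 581--608.

\bibitem{r2} E. A. Rakhmanov, \emph{Estimates of the growth of orthogonal
polynomials whose weight is bounded away from zero}, Mat. Sb. \textbf{114}
(1981), 269--298.

\bibitem{sim} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle}, Parts 1
and 2, Amer. Math. Soc., 2005.

\bibitem{stek} V. A. Steklov, \emph{Une m\'ethode de la solution du probl\`eme de
d\'eveloppement des fonctions en s\'eries de polyn\^omes de Tch\'ebychef
ind\'ependante de la th\'eorie de fermeture}, Izv. Ross. Akad. Nauk (1921).

\bibitem{sz} G. Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math.
Soc., 1975.

\bibitem{zyg} A. Zygmund, \emph{Trigonometric Series}, 3rd ed., Cambridge Univ.
Press, 2002.

\end{thebibliography}
\end{document}
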